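\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tSW}{\widetilde{SW}}
\newcommand{\Bref}{B_{\mathrm{ref}}}

\begin{document}

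\title{The Seiberg-Witten Equations on Manifolds with Boundary:\\
A Short Proof of Nguyen's Theorem on Monopole Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen proved that, under a mild topological hypothesis, the Seiberg-Witten monopoles on a compact $3$-manifold with boundary form a Banach manifold, that their boundary values form a closed Lagrangian submanifold, and that smooth solutions are dense in both. We give a short proof. Two copies of the equations are coupled by a local boundary condition, and the linearization of the coupled problem is shown to be invertible. Transversality, the Lagrangian property, and density all follow from this one isomorphism. The argument works in the Besov spaces $B^{s,p}$ for all $1<p<\infty$ and $s>3/p$, a larger range than in the original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

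Solutions of the three-dimensional Seiberg-Witten equations \cite{Wit,KM} are known as \emph{monopoles}. On a manifold with boundary, and in the absence of boundary conditions, they come in infinite dimensional families even after gauge fixing. Nguyen \cite{N1} showed that their boundary values form a Lagrangian submanifold, which he used in \cite{N2} as a boundary condition for the four-dimensional equations. The purpose of this paper is to give a simpler proof of the main theorem of \cite{N1}.

We first fix enough notation to state it. Let $Y$ be a smooth compact connected oriented Riemannian $3$-manifold whose boundary $\Sigma$ is nonempty and possibly disconnected. Let $\fs$ be a spin$^c$ structure, with spinor bundle $\cS$ and Clifford multiplication $\rho$, and let $\Bref$ be a smooth spin$^c$ connection. Write $\fC^{s,p}(Y)$ for the space of pairs $(B,\Psi)$ consisting of a spin$^c$ connection and a spinor of Besov class $B^{s,p}=B^s_{p,p}$, and define $\fC^{s,p}(\Sigma)$ in the same way from $\cS|_\Sigma$. With $B^t$ the induced connection on $\det\cS$, put
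\[
SW_3(B,\Psi)=\Big(\tfrac12 *F_{B^t}+\rho^{-1}(\Psi\Psi^*)_0,\ D_B\Psi\Big).
\]
Let $r(B,\Psi)=(B|_\Sigma,\Psi|_\Sigma)$, where connections and forms are restricted by pullback. The three spaces of interest are
\begin{align*}
\fM^{s,p}&=\{(B,\Psi)\in\fC^{s,p}(Y): SW_3(B,\Psi)=0\},\\
\cM^{s,p}&=\{(B,\Psi)\in\fM^{s,p}: d^*(B-\Bref)=0\},\\
\cL^{s-1/p,p}&=r(\fM^{s,p})\subset\fC^{s-1/p,p}(\Sigma).
\end{align*}
If $\nu$ is the outward unit normal and $(\cdot,\cdot)$ the real part of the Hermitian product, the symplectic form on boundary configurations is
\[
\omega\big((a,\phi),(b,\psi)\big)=\int_\Sigma a\wedge b+\int_\Sigma(\phi,\rho(\nu)\psi).
\]
A submanifold is \emph{Lagrangian} if each of its tangent spaces is isotropic and has a closed isotropic complement.

\medskip
\noindent\textbf{Main Theorem.} \textit{Assume that $c_1(\fs)$ is not torsion or that $H^1(Y,\Sigma)=0$. For $1<p<\infty$ and $s>3/p$, the following hold.
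\begin{enumerate}
\item Both $\fM^{s,p}$ and $\cM^{s,p}$ are closed Banach submanifolds of $\fC^{s,p}(Y)$.
\item The set $\cL^{s-1/p,p}$ is a closed Lagrangian submanifold of $\fC^{s-1/p,p}(\Sigma)$. The map $r:\fM^{s,p}\to\cL^{s-1/p,p}$ is a submersion. The map $r:\cM^{s,p}\to\cL^{s-1/p,p}$ is a covering with fiber $H^1(Y,\Sigma;\Z)$, and so a diffeomorphism when this group vanishes.
\item In each of the three spaces, the smooth configurations form a dense subset.
\end{enumerate}}

\medskip
In \cite{N1} this is proved for $p\ge2$ and $s>\max(3/p,1/2)$, with the further condition $s>1/2+1/p$ in (ii). Here we need only that configurations be continuous.

The idea is to study pairs of monopoles. Let $J=(-*_\Sigma,-\rho(\nu))$ be the complex structure compatible with $\omega$, and prescribe the boundary value
\begin{equation}\label{idea}
r(c_1)+Jr(c_2)
\end{equation}
of a pair $c_1,c_2$ of monopoles in Coulomb gauge. Once a Lagrange multiplier vanishing on $\Sigma$ is added, this is a \emph{local} elliptic boundary value problem of index zero. If $(u,v)$ is in the kernel of its linearization at $(c,c)$, then Green's formula makes $ru$ and $Jrv$ orthogonal. Both therefore vanish, and unique continuation gives $u=v=0$. So the linearization is invertible. This says at once that the equations are cut out transversally, that $r$ is an immersion, and that the image $L$ of a tangent space has the isotropic complement $JL$. It also says that (\ref{idea}) is a local coordinate on pairs of monopoles, and smooth values of this coordinate give smooth monopoles.

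The only other proof we know is that of \cite{N1}, where these conclusions are reached separately. The Lagrangian property is obtained there from Calder\'on projections, the spectral subspaces of a boundary operator, a perturbation theory of commensurate subspaces, and a symplectic reduction in $L^2$ which is then transferred to Besov spaces. Transversality uses a Banach bundle and a regularity argument in dual spaces, and density uses specially built smoothing charts. None of these steps occurs below. We also replace the energy estimate of \cite{N1} by the maximum principle, which is what removes the condition $s>1/2+1/p$. The one substantial theorem we quote is the Fredholm theory of local elliptic boundary problems with smooth coefficients, on which \cite{N1} relies as well. The unique continuation theorem is proved in full.

Several ingredients have earlier sources. Condition (\ref{idea}) is a variant of the invertible double of a Dirac operator \cite[Chapter 9]{BW}, which was recast as a local boundary problem by Himpel, Kirk and Lesch \cite{HKL} and by Boo\ss-Bavnbek, Lesch and Zhu \cite{BLZ}. That double enters \cite{N1} through the Cauchy data of a smooth linear operator. What we change is to couple only the tangential data, to put a Dirichlet condition on the multiplier, and to apply the result to the nonlinear equations themselves. The multiplier and the gauge fixing are standard and appear in \cite{KM,N1}, and we keep from \cite{N1} the plan of showing that $r$ is a proper injective immersion modulo a lattice. The maximum principle for the spinor is due to Kronheimer and Mrowka \cite{KM1}. Our unique continuation argument combines the temporal gauge method of \cite[Section 7]{KM} with a Carleman estimate of the kind in \cite[Chapter 8]{BW} and \cite{BMW}. For related results on $4$-manifolds with boundary, see \cite{KM,Su}.

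The proof also yields the perturbed version stated in \cite{N1}.

\medskip
\noindent\textbf{Corollary.} \textit{Let $\eta$ be a smooth coclosed imaginary $1$-form. If $c_1(\fs)\neq\frac{i}{\pi}[*\eta]$ in real cohomology, or if $H^1(Y,\Sigma)=0$, then (i)--(iii) hold for the equations $SW_3=(\eta,0)$.}

\medskip
\noindent\textit{Outline of Paper:} Section \ref{SecSetup} records two integral identities. Section \ref{SecLin} proves that the doubled problem is invertible, and Section \ref{SecMon} deduces the main theorem. The standard analysis that we quote is stated in Appendix \ref{AppStd}. Appendix \ref{AppUCP} proves unique continuation.

\section{The Basic Setup}\label{SecSetup}

The hypotheses of the main theorem are in force throughout. As in \cite{KM}, $\rho(e)$ is skew-Hermitian with square $-|e|^2$ for a real covector $e$, and the volume form acts as the identity. We treat all bundles as real and write $\langle\cdot,\cdot\rangle$ for the real $L^2$ product.

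We usually omit $p$ from the notation. Thus $\|\cdot\|_m$ is the $B^{m,p}$ norm, and the monopole spaces are $\fM$, $\cM$, $\cL$. Let $\T^m$ and $\T^m_\Sigma$ be the spaces of $B^{m,p}$ sections of $iT^*Y\oplus\cS$ and $iT^*\Sigma\oplus\cS|_\Sigma$. Writing $B=\Bref+b$ identifies the configuration spaces with $\T^s$ and $\T_\Sigma^{s-1/p}$ and makes $r$ linear. Elements of both spaces are continuous. The bundle map $J$ satisfies
\begin{equation}\label{J}
J^2=-1,\qquad \omega(Jh,Jh')=\omega(h,h'),\qquad \omega(h,Jh')=\langle h,h'\rangle .
\end{equation}

Put $D=D_{\Bref}$, $D_b=D+\rho(b)$, and $f=\frac12*F_{\Bref^t}$, so that $f$ is smooth and coclosed. Let $\sigma$ be the symmetric real bilinear map with $\sigma(\Psi,\Psi)=\rho^{-1}(\Psi\Psi^*)_0$. The Seiberg-Witten map and its derivative at $c=(b,\Psi)$ are
\begin{align*}
SW_3(c)&=\big({*db}+\sigma(\Psi,\Psi)+f,\ D_b\Psi\big),\\
\cH_c(a,\psi)&=\big({*da}+2\sigma(\Psi,\psi),\ D_b\psi+\rho(a)\Psi\big).
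\end{align*}
For imaginary $1$-forms we have $(a,a')=\frac12\operatorname{tr}\rho(a)\rho(a')$, and hence
\begin{equation}\label{sigma}
(\sigma(\Psi,\psi),a)=\tfrac12(\rho(a)\Psi,\psi).
\end{equation}
In particular $\sigma(\Psi,i\Psi)=0$, and the zeroth order part of $\cH_c$ is symmetric. For smooth $c,u,v$, Stokes' theorem then gives Green's formula
\begin{equation}\label{green}
\langle u,\cH_cv\rangle-\langle\cH_cu,v\rangle=\omega(ru,rv).
\end{equation}

Next let $c$ be smooth in the interior of $Y$, and let $\xi$ be a smooth imaginary function with compact support there. By (\ref{sigma}),
$\langle\sigma(\Psi,\Psi),d\xi\rangle=\frac12\langle[D_b,\xi]\Psi,\Psi\rangle=\langle D_b\Psi,\xi\Psi\rangle$.
Since $*db+f$ is coclosed, we obtain the Bianchi identity
\begin{equation}\label{bianchi}
\big\langle SW_3(c),(-d\xi,\xi\Psi)\big\rangle=0.
\end{equation}

\section{Linear Theory}\label{SecLin}

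\subsection{The Gauge Group}\label{SecG}

A map $g:Y\to S^1$ of class $B^{s+1,p}\subset C^1$ acts by $g\cdot(b,\Psi)=(b-g^{-1}dg,g\Psi)$ and preserves $\fM$. Define
\[
\fg=\{\xi\in B^{s+1,p}(Y;i\R):\xi|_\Sigma=0\},\qquad \cC=\{(b,\Psi)\in\T^s:d^*b=0\}.
\]

\begin{Lemma}\label{LemGauge}
The map $(\xi,c)\mapsto e^\xi\cdot c$ is a diffeomorphism $\fg\times\cC\to\T^s$. It carries $\fg\times\cM$ onto $\fM$, and $r(e^\xi\cdot c)=rc$.
\end{Lemma}

\begin{proof}
The map is smooth because $B^{s,p}$ is a Banach algebra. Its smooth inverse sends $c=(b,\Psi)$ to $(\xi,e^{-\xi}\cdot c)$, where $\xi\in\fg$ solves the Dirichlet problem $d^*d\xi=-d^*b$. The other assertions are immediate.
\end{proof}

By Hodge theory \cite{Sch}, the space
\[
\fh=\{a\in\Omega^1(Y;i\R):da=0,\ d^*a=0,\ a|_\Sigma=0\}
\]
is isomorphic to $H^1(Y,\Sigma;i\R)$. Let $\Pi$ be the $L^2$ projection onto $\fh$. Let $G$ be the group of smooth $g:Y\to S^1$ with $g|_\Sigma=1$ and $g^{-1}dg\in\fh$. Integration along paths starting on $\Sigma$ shows that $g\mapsto g^{-1}dg$ identifies $G$ with the forms in $\fh$ whose relative periods lie in $2\pi i\Z$. These form a full lattice isomorphic to $H^1(Y,\Sigma;\Z)$.

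The group $G$ preserves $\cM$, fixes boundary values, and translates $\Pi b$ by this lattice. Consequently $\cM\to\cM/G$ is a covering with group $G$, and every orbit has a representative for which $\Pi b$ lies in a fixed bounded set.

\subsection{The Doubled Boundary Value Problem}

We add a multiplier $\alpha$ by setting $\tT^m=\T^m\oplus B^{m,p}(Y;i\R)$, and we let $r$ ignore the new summand. For $m>1/p$ put
\[
X^m=\{(b,\Psi,\alpha)\in\tT^m:\alpha|_\Sigma=0\},\qquad
W^m=\tT^{m-1}\oplus\tT^{m-1}\oplus\T_\Sigma^{m-1/p},
\]
and regard $\T^m$ as the subspace $\alpha=0$ of $X^m$. Define $\tSW:X^s\to\tT^{s-1}$ by
\[
\tSW(b,\Psi,\alpha)=\big({*db}+d\alpha+\sigma(\Psi,\Psi)+f,\ D_b\Psi,\ d^*b\big),
\]
and let $\tH_c$ be its derivative at $c\in\T^s$. Then $\tSW(u)=\tH_0u+q(u)+f$, where $q$ is a pointwise quadratic map and
\[
\tH_0(a,\psi,\alpha)=({*da}+d\alpha,\ D\psi,\ d^*a).
\]
The operator $\tH_0$ has smooth coefficients and is formally self-adjoint. It is of Dirac type, since its square is the Hodge Laplacian on forms and $D^2$ on spinors. Our main object is
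\[
\DD_c(u,v)=\big(\tH_cu,\ \tH_cv,\ ru+Jrv\big).
\]

\begin{Lemma}\label{LemEll}
For $1<p<\infty$ and $m>1/p$, the operator $\DD_0:X^m\oplus X^m\to W^m$ is Fredholm of index zero. If $\DD_0(u,v)\in W^{m'}$ for some $m'>m$, then $u,v\in X^{m'}$.
\end{Lemma}

\begin{proof}
We apply Theorem \ref{ThmEBP} to $\tH_0\oplus\tH_0$, with boundary operator consisting of $ru+Jrv$ and the traces of the two multipliers. As the trace map is onto, requiring the latter two to vanish changes neither the kernel nor the cokernel.

\emph{Ellipticity.} Freeze the principal part of $\tH_0$ at a point of $\Sigma$, with inward coordinate $t$, and complexify. Let $\gamma$ be its Clifford multiplication, which equals $\rho$ on the spinor summand. For a tangential covector $k\ne0$, the solutions $e^{\sqrt{-1}\,k\cdot y}U(t)$ are given by
\[
\dot U+AU=0,\qquad A=\sqrt{-1}\,\gamma(dt)^{-1}\gamma(k).
\]
We have $A^2=|k|^2$, and $A$ anticommutes with $\gamma(dt)$. So $\gamma(dt)$ exchanges the eigenspaces $E^\pm$ for $\pm|k|$, each has dimension $4$, and the decaying solutions are those starting in $E^+$. There are $6+1+1=8$ boundary conditions, so it suffices to show that they are injective on $E^+\oplus E^+$.

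Suppose that $(a,\psi,0)$ and $(a',\psi',0)$ in $E^+$ satisfy them. Then $\psi=\rho(\nu)\psi'$ lies in $E^+\cap E^-$, so $\psi=\psi'=0$. With $\zeta=\sqrt{-1}\,k-|k|\,dt$, the equations for the forms give $\zeta\wedge a=\zeta\wedge a'=0$. Thus $a=\lambda\zeta$ and $a'=\lambda'\zeta$. The boundary condition reads $\lambda k=\lambda'*_\Sigma k$, which forces $\lambda=\lambda'=0$.

\emph{Index.} For smooth $u=(a,\psi,\alpha)$ with $\alpha|_\Sigma=0$, and any smooth $u'=(a',\psi',\alpha')$, formula (\ref{green}) extends to
\[
\langle u,\tH_0u'\rangle-\langle\tH_0u,u'\rangle=\omega(ru,ru')+\int_\Sigma(a(\nu),\alpha').
\]
The cokernel has the dimension of the space of smooth $(u',v')$ such that $\langle\tH_0u,u'\rangle+\langle\tH_0v,v'\rangle=0$ for all smooth $(u,v)$ obeying the boundary conditions. Testing with compact support gives $\tH_0u'=\tH_0v'=0$. The normal components of $u$ and $v$ are unconstrained, so the multipliers of $u'$ and $v'$ vanish on $\Sigma$. Finally $h=rv$ is arbitrary and $ru=-Jh$, so the remaining condition is
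\[
0=\omega(-Jh,ru')+\omega(h,rv')=\omega(h,\,rv'+Jru')\quad\text{for all }h.
\]
Together these conditions say exactly that $(v',u')\in\ker\DD_0$. Hence the index is zero.
\end{proof}

Since $\DD_0$ has closed range and finite dimensional kernel, taking $v=0$ gives
\begin{equation}\label{est1}
\|u\|_m\le C\big(\|\tH_0u\|_{m-1}+\|ru\|_{m-1/p}+\|u\|_{L^p}\big),\qquad u\in X^m.
\end{equation}
On coclosed $1$-forms, the map $b\mapsto(db,b|_\Sigma)$ therefore has closed range. Its kernel consists of smooth forms by Lemma \ref{LemEll}, and so equals $\fh$. Thus
\begin{equation}\label{est2}
\|b\|_m\le C\big(\|db\|_{m-1}+\|b|_\Sigma\|_{m-1/p}+\|\Pi b\|_{L^2}\big)\qquad\text{if }d^*b=0.
\end{equation}

\subsection{The Linearization at a Monopole}

For $c\in\cM$, let $K_c$ be the kernel of $\tH_c:X^s\to\tT^{s-1}$. We first check that the multiplier creates no new solutions.

\begin{Lemma}\label{LemMult}
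The zero set of $\tSW$ in $X^s$ is $\cM$, and $K_c=\cC\cap\ker\cH_c$ for $c\in\cM$. Elements of $\cM$ and of $K_c$ are smooth in the interior of $Y$.
\end{Lemma}

\begin{proof}
If $\tSW(u)=0$ and $u\in B^{m,p}_{\rm loc}$ with $m\ge s$, then $\tH_0u=-q(u)-f\in B^{m,p}_{\rm loc}$, so $u\in B^{m+1,p}_{\rm loc}$. Thus $u$ is smooth in the interior. Elements of $K_c$ are smooth there too, since $\tH_c$ is elliptic with smooth coefficients in the interior.

If $\tSW(c,\alpha)=0$, then $SW_3(c)=(-d\alpha,0)$, and (\ref{bianchi}) gives $\langle d\alpha,d\xi\rangle=0$ for all test functions $\xi$. So $\alpha$ is harmonic. It is continuous on $Y$ and zero on $\Sigma$, hence zero. If $c\in\cM$ and $(u,\alpha)\in K_c$, then $\cH_cu=(-d\alpha,0)$. Differentiating (\ref{bianchi}) at $c$ gives $\langle\cH_cu,(-d\xi,\xi\Psi)\rangle=0$, and $\alpha=0$ for the same reason.
\end{proof}

\begin{Theorem}\label{ThmIso}
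For every $c\in\cM$, the space $r(K_c)$ is isotropic and $\DD_c:X^s\oplus X^s\to W^s$ is an isomorphism. In particular, $\tH_c:X^s\to\tT^{s-1}$ has a bounded right inverse, and
\begin{equation}\label{split}
K_c\oplus K_c\to\T_\Sigma^{s-1/p},\qquad(u,v)\mapsto ru+Jrv
\end{equation}
is an isomorphism.
\end{Theorem}

\begin{proof}
Let $u,v\in K_c$. By Lemma \ref{LemMult} we may apply (\ref{green}) on the set of points at distance at least $\delta$ from $\Sigma$, where its left side vanishes. Since $u$ and $v$ are continuous on $Y$, letting $\delta\to0$ gives $\omega(ru,rv)=0$.

The difference $\tH_c-\tH_0$ is bounded from $X^s$ to $\tT^s$, hence compact into $\tT^{s-1}$. So $\DD_c$ is Fredholm of index zero by Lemma \ref{LemEll}. If $\DD_c(u,v)=0$, then $u,v\in K_c$ and $rv=Jru$. By (\ref{J}),
\[
\|ru\|_{L^2}^2=\omega(ru,Jru)=\omega(ru,rv)=0.
\]
Thus $ru=rv=0$, and Theorem \ref{ThmUCP}(i) gives $u=v=0$. Hence $\DD_c$ is invertible. The last two claims follow by applying $\DD_c^{-1}$ to data of the form $(z,0,0)$ and $(0,0,h)$.
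\end{proof}

\section{The Space of Monopoles}\label{SecMon}

We begin with parts (i) and (iii) of the main theorem.

\begin{Theorem}\label{ThmM}
The sets $\cM$ and $\fM$ are closed submanifolds of $\T^s$, and $T_c\cM=K_c$. Smooth configurations are dense in $\cM$, $\fM$, and $\cL$.
\end{Theorem}

\begin{proof}
By Lemma \ref{LemMult}, Theorem \ref{ThmIso} and the implicit function theorem, $\cM=\tSW^{-1}(0)$ is a submanifold of $X^s$ with complemented tangent spaces $K_c$. It lies in the closed subspace $\cC$, in which $K_c$ is again complemented, so it is a submanifold of $\cC$. Lemma \ref{LemGauge} now shows that $\cM$ and $\fM$ are submanifolds of $\T^s$. They are closed because they are zero sets of continuous maps.

For density, fix $c\in\cM$. The smooth map
\[
X^s\oplus X^s\to W^s,\qquad(u,v)\mapsto\big(\tSW(u),\ \tSW(v),\ ru+Jrv\big)
\]
has derivative $\DD_c$ at $(c,c)$, so it is a local diffeomorphism there. Choose smooth $h_n\to rc+Jrc$ in $\T_\Sigma^{s-1/p}$. For large $n$, the points $(0,0,h_n)$ have preimages $(u_n,v_n)\in\cM\times\cM$ converging to $(c,c)$, and
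\[
\DD_0(u_n,v_n)=\big(-q(u_n)-f,\ -q(v_n)-f,\ h_n\big).
\]
If $u_n,v_n\in X^m$ with $m\ge s$, the right side lies in $W^{m+1}$, so $u_n,v_n\in X^{m+1}$ by Lemma \ref{LemEll}. Hence $u_n$ is smooth on $Y$. This proves density in $\cM$. Density in $\fM$ and in $\cL=r(\cM)$ follows from Lemma \ref{LemGauge}, since smooth functions are dense in $\fg$.
\end{proof}

\subsection{Boundary Values}

To pass from local to global statements, we need to know that $r$ is proper modulo $G$.

\begin{Lemma}\label{LemProper}
Let $c_n\in\cM$ be a sequence such that $rc_n$ converges in $\T_\Sigma^{s-1/p}$. Then there are $g_n\in G$ such that a subsequence of $g_n\cdot c_n$ converges in $\cM$.
\end{Lemma}

\begin{proof}
Write $c_n=(b_n,\Psi_n)$. After acting by $G$, we may assume that $\Pi b_n$ is bounded.

Let $R$ be the scalar curvature. In the interior, the Weitzenb\"ock formula for a monopole reads $\nabla_B^*\nabla_B\Psi+\frac12|\Psi|^2\Psi+\frac R4\Psi=0$, whence
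\begin{equation}\label{max}
d^*d|\Psi|^2\le-|\Psi|^2\big(|\Psi|^2+R/2\big).
\end{equation}
The continuous function $|\Psi|^2$ thus either attains its maximum on $\Sigma$ or is at most $\frac12\max|R|$. As $rc_n$ is bounded in $C^0(\Sigma)$, the $\Psi_n$ are bounded in $C^0(Y)$. By the curvature equation, so are the $db_n$.

Choose $p'\ge p$ and $s'<1$ with $0<s'-3/p'\le s-3/p$. By the embeddings of Appendix \ref{AppStd}, $b_n\in B^{s',p'}(Y)$, the $db_n$ are bounded in $B^{s'-1,p'}(Y)$, and the $b_n|_\Sigma$ are bounded in $B^{s'-1/p',p'}(\Sigma)$. Estimate (\ref{est2}) for these exponents bounds $b_n$ in $B^{s',p'}\subset C^0$. So $c_n$ is bounded in $C^0(Y)$.

Now fix $m$ with $\max(0,s-1)<m<s$. Since $\tH_0c_n=-q(c_n)-f$, estimates (\ref{est1}), (\ref{product}) and (\ref{ehrling}) give
\[
\|c_n\|_s\le C(1+\|q(c_n)\|_m)\le C'(1+\|c_n\|_m)\le C''+\tfrac12\|c_n\|_s.
\]
Thus $c_n$ and $q(c_n)$ are bounded in $B^{s,p}$. Along a subsequence, $c_n$ converges in $L^p$ and $q(c_n)$ converges in $B^{s-1,p}$. Applying (\ref{est1}) to differences shows that this subsequence is Cauchy in $\T^s$. Its limit lies in the closed set $\cM$.
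\end{proof}

The next theorem is part (ii) of the main theorem.

\begin{Theorem}\label{ThmL}
The set $\cL$ is a closed Lagrangian submanifold of $\T_\Sigma^{s-1/p}$. The map $r:\cM\to\cL$ is a smooth covering with group $G\cong H^1(Y,\Sigma;\Z)$, and $r:\fM\to\cL$ is a submersion.
\end{Theorem}

\begin{proof}
Consider the induced map $\bar r:\cM/G\to\T_\Sigma^{s-1/p}$, whose image is $\cL$. By (\ref{split}), $r$ maps $K_c$ isomorphically onto a closed subspace with closed complement $Jr(K_c)$, so $\bar r$ is an immersion. It is injective by Theorem \ref{ThmUCP}(ii). By Lemma \ref{LemProper}, $r$ sends closed $G$-invariant sets to closed sets, so $\bar r$ is a closed map. Therefore $\bar r$ is a diffeomorphism onto a closed submanifold.

The tangent space $r(K_c)$ is isotropic by Theorem \ref{ThmIso}, and so is $Jr(K_c)$ by (\ref{J}). Hence $\cL$ is Lagrangian. Under $\bar r$, the map $r:\cM\to\cL$ becomes the covering $\cM\to\cM/G$. By Lemma \ref{LemGauge}, $r:\fM\to\cL$ is the projection $\fg\times\cM\to\cM$ followed by this covering, so it is a submersion.
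\end{proof}

\begin{Rem}
The definition of a submanifold in \cite{N1} asks for one model subspace to serve on all components. This also holds. Let $c,c'\in\cM$, and let $P$ be a bounded projection of $X^s$ onto $K_c$. Then $(\tH_{c'},P)$ is a compact perturbation of the isomorphism $(\tH_c,P)$, and $\tH_{c'}$ is onto. So $P:K_{c'}\to K_c$ is Fredholm of index zero. The natural map $\cC\cap\ker P\to\cC/K_{c'}$ has the same kernel and cokernel. Spaces joined by an operator of index zero are isomorphic, so an automorphism of $\cC$ takes $K_c$ to $K_{c'}$. Lemma \ref{LemGauge} and (\ref{split}) give the corresponding statements for $\fM$ and $\cL$.
\end{Rem}

\begin{Rem}
The facts in Appendix \ref{AppStd} remain true with the Bessel potential spaces $H^{m,p}$ on $Y$ and the same Besov spaces on $\Sigma$. The proof therefore applies unchanged in that setting.
\end{Rem}

\begin{proof}[Proof of the Corollary]
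Replace $f$ by $f-\eta$, which is again smooth and coclosed. Only two points change. In (\ref{max}), $R/2$ becomes $R/2-2|\eta|$, which still bounds $|\Psi|$. In Step 3 of Theorem \ref{ThmUCP}, a solution with $\Psi\equiv0$ now forces $c_1(\fs)=\frac i\pi[*\eta]$, and the hypothesis again gives $\fh=0$.
\end{proof}

\appendix

\section{Function Spaces and Elliptic Boundary Value Problems}\label{AppStd}

We use the following facts about Besov spaces on a compact $n$-manifold, for $1<p<\infty$; see \cite{Tr,RS}. Smooth sections are dense, and an operator of order $j$ with smooth coefficients maps $B^{m,p}$ to $B^{m-j,p}$. For $m>1/p$, the trace maps $B^{m,p}(Y)$ onto $B^{m-1/p,p}(\Sigma)$. There are continuous inclusions
\begin{gather*}
B^{m,p}\subset B^{m',p'}\quad(p\le p',\ m-n/p\ge m'-n/p'),\\
B^{m,p}\subset C^j\quad(m>j+n/p),\qquad
B^{m,p}\subset L^p\subset B^{-m,p}\quad(m>0).
\end{gather*}
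For $m<s$ the inclusion $B^{s,p}\subset B^{m,p}$ is compact. Hence, for every $\epsilon>0$,
\begin{equation}\label{ehrling}
\|u\|_m\le\epsilon\|u\|_s+C_\epsilon\|u\|_{L^p}\qquad(0<m<s).
\end{equation}
Products satisfy
\begin{equation}\label{product}
\|uv\|_m\le C\big(\|u\|_m\|v\|_{L^\infty}+\|u\|_{L^\infty}\|v\|_m\big)\qquad(m>0),
\end{equation}
so $B^{m,p}$ is an algebra for $m>n/p$.

Let $P$ be a first order elliptic operator with smooth coefficients on a Euclidean vector bundle $E\to Y$, and let $\beta:E|_\Sigma\to V$ be a smooth bundle map. At a point of $\Sigma$, and for a tangential covector $k\neq0$, consider the solutions $e^{\sqrt{-1}\,k\cdot y}U(t)$ of the frozen, complexified principal part of $P$ that decay as $t\to+\infty$. The \emph{Lopatinskii--Shapiro condition} requires that $U\mapsto\beta U(0)$ always map this space bijectively onto the complexified fiber of $V$.

\begin{Theorem}\label{ThmEBP}
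Assume the Lopatinskii--Shapiro condition, and let $1<p<\infty$ and $m>1/p$.
\begin{enumerate}
\item The map $(P,\beta):B^{m,p}(E)\to B^{m-1,p}(E)\oplus B^{m-1/p,p}(V)$ is Fredholm.
\item If $u\in B^{m,p}$, $Pu\in B^{m'-1,p}$ and $\beta u\in B^{m'-1/p,p}$ with $m'>m$, then $u\in B^{m',p}$.
\item The cokernel has the same dimension as the space of smooth $u'$ such that $\langle Pu,u'\rangle=0$ for every smooth $u$ with $\beta u=0$.
\end{enumerate}
\end{Theorem}

For $p=2$ and $m\ge1$ this is the classical theory of \cite[Section 20.1]{Ho}. The extension to all $(m,p)$, with the same kernel and the same dimension of cokernel, is in \cite{Gr} and \cite[Corollary 1.2, Theorem 1.3 and Section 5]{Jo}. The same theory shows that the Dirichlet Laplacian $d^*d:\fg\to B^{s-1,p}(Y;i\R)$ is an isomorphism whose inverse preserves smoothness. In particular, smooth functions are dense in $\fg$. We also use interior regularity: $Pu\in B^{m,p}_{\rm loc}$ implies $u\in B^{m+1,p}_{\rm loc}$.

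\section{Unique Continuation}\label{AppUCP}

The condition $ru=0$ says nothing about the normal component of the $1$-form, so unique continuation for Dirac operators does not apply directly. In temporal gauge, however, the $1$-form is controlled by an integral of the spinor. We therefore prove unique continuation with an integral term. From Section \ref{SecLin} we use only Section \ref{SecG} and Lemmas \ref{LemEll} and \ref{LemMult}.

\begin{Lemma}\label{LemCarl}
Let $[0,T]\times N\subset Y$ be an embedded cylinder over a closed surface, on which the metric is $dt^2+g_t$. Let $\phi$ be a spinor on it which is $C^1$ for $t>0$ and satisfies
\[
|\phi(t,y)|\le Ct,\qquad|D\phi(t,y)|\le C\Big(|\phi(t,y)|+\int_0^t|\phi(t',y)|\,dt'\Big).
\]
Then $\phi=0$.
\end{Lemma}

\begin{proof}
Trivialize $\cS$ unitarily in the $t$ direction, and use the fixed area form of $g_0$ to define the norm $\|\cdot\|$ and inner product of $L^2(N)$. For tangential $k\ne0$, the symbol $i\rho(dt)^{-1}\rho(k)$ is Hermitian and invertible. So up to a bounded zeroth order term, $\rho(dt)^{-1}D=\partial_t+A_t$, where $A_t$ is a smooth family of formally self-adjoint first order elliptic operators on $N$. By ellipticity there is a constant $K$ with $\|\dot A_tz\|\le K(\|A_tz\|+\|z\|)$.

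Put $w(t)=e^{-(K+1)t}$, so that $w$ is decreasing and $\ddot w=(K+1)|\dot w|$. Let $v$ be a smooth spinor compactly supported in $0<t<T$. For $\tau>0$ set $z=e^{\tau w}v$ and $M=A_t-\tau\dot w$. Then $e^{\tau w}(\partial_t+A_t)v=\dot z+Mz$, and integration by parts gives
\[
\int_0^T\|\dot z+Mz\|^2\,dt=\int_0^T\Big(\|\dot z\|^2+\|Mz\|^2+\tau\ddot w\|z\|^2-\langle\dot A_tz,z\rangle\Big)dt.
\]
Moreover,
\[
\langle\dot A_tz,z\rangle\le K\|z\|\big(\|Mz\|+(\tau|\dot w|+1)\|z\|\big)
\le\|Mz\|^2+\big(K\tau|\dot w|+K+K^2/4\big)\|z\|^2.
\]
The integrand on the right is therefore at least $(\tau|\dot w|-K-K^2/4)\|z\|^2$. For large $\tau$ we can absorb the zeroth order term, and we obtain the Carleman estimate
\begin{equation}\label{carleman}
\tau\int_0^Te^{2\tau w}\|v\|^2\,dt\le C\int_0^Te^{2\tau w}\|Dv\|^2\,dt.
\end{equation}
By approximation it holds for compactly supported $v$ of class $C^1$.

Fix $T'<T$ and a cutoff $\chi(t)$ equal to $1$ on $[0,T']$ and to $0$ near $T$. Estimate (\ref{carleman}) applies to $v=\chi\phi$. Indeed, since $|\phi|\le Ct$, a further cutoff in $0\le t\le\delta$ produces a uniformly bounded error supported there, which tends to zero in $L^2$ with $\delta$.

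Let $I=\int_0^{T'}e^{2\tau w}\|\phi\|^2dt$. Because $w$ decreases,
\[
e^{\tau w(t)}\int_0^t|\phi(t',y)|\,dt'\le\int_0^te^{\tau w(t')}|\phi(t',y)|\,dt'.
\]
So the interval $[0,T']$ contributes at most $CI$ to the right side of (\ref{carleman}), while $[T',T]$ contributes at most $Ce^{2\tau w(T')}$, with $C$ independent of $\tau$. For large $\tau$ it follows that
\[
(\tau-C)\int_0^{T'}\|\phi\|^2\,dt\le(\tau-C)\,e^{-2\tau w(T')}I\le C.
\]
Let $\tau\to\infty$ and then $T'\to T$.
\end{proof}

\begin{Theorem}\label{ThmUCP}
Let $c=(b,\Psi)\in\cM$, and let $u=(a,\psi)\in\cC$ satisfy $ru=0$.
\begin{enumerate}
\item If $\cH_cu=0$, then $u=0$.
\item If $c+u\in\cM$, then $c+u=g\cdot c$ for some $g\in G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In both cases $\tH_0u$ is a sum of products of $B^{s,p}$ sections, so $\DD_0(u,0)\in W^{s+1}$. By Lemma \ref{LemEll}, $u\in X^{s+1}\subset C^1(Y)$. By Lemma \ref{LemMult}, $c$ is smooth in the interior.

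For a locally defined imaginary $C^1$ function $\xi$, put $a_\xi=a-d\xi$ and
\[
\phi_\xi=\psi+\xi\Psi\ \text{ in case (i)},\qquad\phi_\xi=e^\xi(\Psi+\psi)-\Psi\ \text{ in case (ii)}.
\]
Let $\epsilon=0$ in case (i) and $\epsilon=1$ in case (ii). The equations, the Leibniz rule and the $S^1$-invariance of $\sigma$ give, in the interior,
\[
*da=-\sigma(2\Psi+\epsilon\phi_\xi,\phi_\xi),\qquad D_b\phi_\xi=-\rho(a_\xi)(\Psi+\epsilon\phi_\xi).
\]
Since $b$, $\Psi$ and $\epsilon\phi_\xi$ are bounded,
\begin{equation}\label{ineq}
|da|\le C|\phi_\xi|,\qquad|D\phi_\xi|\le C(|\phi_\xi|+|a_\xi|).
\end{equation}
We say that $\xi$ \emph{trivializes} $u$ on a set if $a_\xi$ and $\phi_\xi$ vanish there.

\emph{Step 1: cylinders.} Consider a cylinder $[0,T]\times N$ of one of two kinds. Either it is a geodesic collar of $\Sigma$, and we put $\xi_0=0$. Or it is a geodesic annulus in the interior, and some $\xi_0$ trivializes $u$ near its inner sphere $t=0$. Define the $C^1$ function
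\[
\xi(t,y)=\xi_0(0,y)+\int_0^ta(\partial_t)(t',y)\,dt'.
\]
Then $a_\xi$ has no $dt$ component and vanishes at $t=0$. Differentiating under the integral sign gives
\begin{equation}\label{volterra}
a_\xi(t,y)=\int_0^t(\iota_{\partial_t}da)(t',y)\,dt'.
\end{equation}
We also have $|\phi_\xi|\le Ct$. On the collar this holds because $\psi$ and $\xi$ are $C^1$ and vanish on $\Sigma$, while $\Psi$ is bounded. On an annulus it holds because $\xi=\xi_0$ for small $t$. By (\ref{ineq}) and (\ref{volterra}), Lemma \ref{LemCarl} applies and gives $\phi_\xi=0$. Then $da=0$ and $a_\xi=0$. So $\xi$ trivializes $u$ on the whole cylinder.

\emph{Step 2: propagation.} Let $U$ be the set of interior points near which $u$ can be trivialized. It is open, and it is nonempty by Step 1 on the collar. If an interior point $y\notin U$ were a limit point of $U$, it would lie inside a geodesic annulus centered at a nearby point of $U$, with inner radius as small as we please. Step 1 would then give $y\in U$. Since the interior is connected, $U$ is all of it. Together with the collar, this covers $Y$ by local trivializations.

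The same argument, with Lemma \ref{LemCarl} applied to $\Psi$ on annuli, shows that $\Psi\equiv0$ if $\Psi$ vanishes on a nonempty open set.

\emph{Step 3: conclusion.} We now have $da=0$, $d^*a=0$ and $a|_\Sigma=0$, so $a\in\fh$. Suppose first that $\Psi\equiv0$. Then $\phi_\xi=0$ gives $\psi=0$. Also $B^t$ is flat, so $c_1(\fs)$ is torsion, and the hypothesis of the main theorem gives $\fh=0$. Thus $u=0$ in both cases.

Otherwise $\Psi\neq0$ on a dense set. The equation $\phi_\xi=0$ then determines $\xi$ in case (i) and $e^\xi$ in case (ii), so these functions patch together over $Y$. In case (i) we get $u=(d\xi,-\xi\Psi)$ with $\xi|_\Sigma=0$. As $d^*d\xi=d^*a=0$, we conclude that $\xi=0$ and $u=0$. In case (ii), $g=e^{-\xi}$ satisfies $g|_\Sigma=1$ and $g^{-1}dg=-a\in\fh$. Hence $g\in G$, and $g\cdot c=c+u$.
\end{proof}

\end{document}
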